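# Kibble-Zurek scaling through saturation: exact growth and decay of the first domains in two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional two-component Bose-Einstein condensate driven across the miscible-immiscible transition by a power-law quench with any exponent $r>0$. In the limit of slow quenches and very weak noise, we solve the full Gross-Pitaevskii equations through their first nonlinear stage, with a proof that is uniform in the system size. The polarization converges to an explicit nonlinear function of the Gaussian Bogoliubov field. This gives the phase transition delay and the number of domains of finite contrast, including their prefactors. It also gives explicit scaling functions for the polarization fluctuation and the correlation function. The first domains reach complete polarization but do not freeze: they dissolve again on the time scale on which they grew. An energy argument bounds from below the modulation that survives until the end of the quench.

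## I. INTRODUCTION

A system driven through a continuous phase transition at a finite rate falls out of equilibrium and forms defects. The Kibble-Zurek mechanism (KZM) [1,2] relates their density to the quench time $\tau_Q$. It extends to quenches in which the distance from the critical point varies as $|t/\tau_Q|^r$ [3,4], and binary Bose-Einstein condensates are a convenient setting for testing it [5].

For the miscible-immiscible transition, Jiang *et al.* [6] obtained the critical exponents from the Bogoliubov spectrum and dimensional analysis. Their simulations support a delay proportional to $\tau_Q^{-r/(r+1)}$ and a domain number proportional to $\tau_Q^{-r/(2r+2)}$. They also show collapses of the polarization fluctuation and the correlation function, but the form of the collapsed curves was not determined.

Analytic treatments of such quenches usually rest on the linearized equations. These yield a length scale with a logarithmic dependence on the noise [7], and Gaussian correlation functions [8]. They fail when the domains become visible, and the nonlinear stage can change the domain count [9,10]. For the scalar Schrödinger equation with constant coefficients and periodic data, the first nonlinear stage of modulational instability is described by the Akhmediev breather [11,12]. For dissipative models, the nonlinear field has long been approximated by a local function of the linear one [13].

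In this paper we prove a relation of the latter kind for the quenched condensate of Ref. [6]. It holds at order-one polarization, for every $r$, and in arbitrarily large systems. The local function comes from a breather of the Landau-Lifshitz equation, which is known to describe spin dynamics near the miscibility threshold [14]. Magnetic breathers have been studied before [15]. The new results are the convergence theorem and the nonlinear scaling laws that follow from it. The proof combines a modulated energy [16] with the approximate-solution method for nonlinear instability [17].

Section II defines the model and states the theorem. Section III treats the Bogoliubov modes. Section IV proves the theorem and derives the scaling laws, and Sec. V discusses their scope.

## II. MODEL

We consider two components of equal mass on a ring of length $L$. We set $\hbar$, the mass, the mean total density and $g_{11}=g_{12}$ to one. As in Ref. [6], only $g_{22}$ is quenched:

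$$g_{22}=1-\epsilon(t),\qquad \epsilon(t)=\mathrm{sgn}(t)\,|t/\tau_Q|^r,\qquad |t|\le\tau_Q. \tag{1}$$

The sign is chosen so that the mixture is immiscible for $t>0$.

Write $\psi=(\psi_1,\psi_2)^T$, $n=\psi^\dagger\psi$ and $\mathbf s=\psi^\dagger\boldsymbol\sigma\psi$, where $\boldsymbol\sigma$ are the Pauli matrices. The polarization is $J=s_3/n$. After removing spatially uniform phases, the Gross-Pitaevskii equations read

$$i\psi_t=-\tfrac12\psi_{xx}+V\psi,\qquad V=v+h\sigma_3, \tag{2}$$

$$h=-\lambda q/4,\qquad v=g(n-1)-h,\qquad q=s_3-n+1,$$

with $g=1$ and $\lambda=\epsilon$. At $t=-\tau_Q$ we take

$$\psi_j=\frac{1+\xi_j}{\sqrt2},\qquad \xi_j=\frac{\eta}{\sqrt L}\sum_{|k|\le1}c_{jk}e^{ikx}, \tag{3}$$

where the $c_{jk}$ are independent standard complex Gaussians. The solution is global and smooth in $x$.

We put $\Lambda=\ln(1/\eta)$. The spatial average is $\langle\cdot\rangle$, the noise average is $\mathbb E$, and $\|f\|^2=\mathbb E\langle|f|^2\rangle$.

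Let $\kappa=\sin^2\theta$, with $0<\theta<\pi/2$, maximize

$$I_r(\kappa)=\int_0^1\sqrt{\kappa(\sigma^r-\kappa)_+}\,d\sigma ,$$

and set $\alpha=\sin2\theta$. The scales of the problem are

$$\epsilon_*=\left[\frac{4(r+1)\Lambda}{\alpha\,\tau_Q}\right]^{\frac r{r+1}},\quad k_*=\sqrt{\epsilon_*}\,\sin\theta,\quad \gamma_*=\frac{\alpha\epsilon_*}4,\quad t_*=\tau_Q\epsilon_*^{1/r}. \tag{4}$$

In *KZ units*, lengths are measured in $\epsilon_*^{-1/2}$ and times in $\epsilon_*^{-1}$. Equation (2) then keeps its form, with $g=1/\epsilon_*$ and $\lambda=\epsilon/\epsilon_*$.

Let $z=\sum_kz_ke^{ikx}$ be the polarization predicted by the linearized equations, and let $W=\alpha^{-1}\sum_{k>0}z_ke^{ikx}$. Define $\hat t$ as the first time at which $\|W\|=1$, and put $W_0(x)=W(x,\hat t)$. At each point, $W_0$ is a standard complex Gaussian.

**Theorem.** *Fix $r>0$ and take any limit in which*

$$\tau_Q\to\infty,\qquad \ln\tau_Q\ll\Lambda\ll\tau_Q,\qquad k_*L\to\infty. \tag{5}$$

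*Then $\hat t/t_*\to1$. At $t=\hat t+T/\gamma_*$, uniformly for bounded $T$, the solution of Eqs. (2) and (3) satisfies $\|n-1\|\to0$ and*

$$\big\|J-\mathcal J(e^TW_0)\big\|\to0, \tag{6}$$

*where*

$$\mathcal J(e^{T+i\varphi})=\frac{\sin2\theta\,\cosh T\cos\varphi}{\cosh^2T-\cos^2\theta\,\sin^2\varphi}. \tag{7}$$

There is no upper bound on $L$. Below, $o(\cdot)$ refers to the limit (5), and constants $C$ do not depend on $\tau_Q$, $\eta$ or $L$. Fixed powers of $\tau_Q$ and $\epsilon_*$ are $e^{o(\Lambda)}$.

## III. BOGOLIUBOV EXCITATION AND THE SELECTED SCALE

**Lemma 1.** *The maximizer of $I_r$ is unique. It satisfies $\theta<\pi/4$ and $2(r+1)\max I_r=\alpha\ge1/\sqrt3$.*

*Proof.* With $\kappa=e^{-r\xi}$,

$$I_r=e^{-(r+1)\xi}\int_0^\xi e^{\xi'}\sqrt{e^{r\xi'}-1}\,d\xi'.$$

The integrand is strictly log-concave, so the integral is too, and the maximizer is unique. The condition $dI_r/d\xi=0$ reads $(r+1)I_r=\sqrt{\kappa(1-\kappa)}=\alpha/2$. The original integrand decreases in $\kappa$ for $\kappa\ge1/2$, which gives $\theta<\pi/4$.

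For $\kappa=1/4$ and $\sigma^r\ge1/3$, that integrand is at least $\sqrt3\,\sigma^r/4$. Hence $\alpha\ge(\sqrt3/2)(1-3^{-1-1/r})\ge1/\sqrt3$. ∎

To first order, write $n=1+\nu$ and $\mathbf s/n=(1,y,z)$, and let $u=\phi_x$ be the mass velocity. The linearized equations are

$$\begin{aligned}\nu_t&=-u_x, & u_t&=-g\nu_x-\tfrac\lambda4(z-\nu)_x+\tfrac14\nu_{xxx},\\ z_t&=\tfrac12y_{xx}, & y_t&=-\tfrac12z_{xx}-\tfrac\lambda2(z-\nu).\end{aligned} \tag{8}$$

For $Q=(\nu_k,z_k)$ and $\Pi=(2\phi_k,-y_k)$, they become

$$\dot Q=\tfrac12k^2\Pi,\qquad \dot\Pi=-\tfrac12(k^2+S)Q,\qquad S=\begin{pmatrix}4g-\lambda&\lambda\\ \lambda&-\lambda\end{pmatrix}.$$

The initial covariance of $(Q,\Pi)$ is $\eta^2/L$ times the identity. We denote the propagator by $\mathsf U_k(t)$.

The matrix $S$ is nonincreasing in time. Its lower eigenvalue is $-\tilde\lambda$, where $\tilde\lambda=\lambda+O(\lambda^2/g)$ has the sign of $\lambda$. The growth rate is $\gamma_k=\frac12|k|(\tilde\lambda-k^2)_+^{1/2}$. For $0<t\le2t_*$, its time integral differs by $o(\Lambda)$ from

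$$G_k(t)=\tfrac12\,t\,\epsilon(t)\,I_r\big(k^2/\epsilon(t)\big).$$

We set $G_k=0$ for $t\le0$. By Lemma 1,

$$G(t):=\max_kG_k(t)=\frac\alpha4\int_{-\tau_Q}^t\epsilon_+\,dt',\qquad G(t_*)=\Lambda. \tag{9}$$

**Lemma 2.** *(i) For $|k|\le1$ and $t\le2t_*$, the norm of $\mathsf U_k(t)$ is at most $e^{G_k(t)+o(\Lambda)}$.*

*(ii) For $k/k_*$ and $t/t_*$ in a small fixed neighborhood of 1,*

$$\|z_k\|=\eta L^{-1/2}e^{G_k(t)+o(\Lambda)}.$$

*In KZ units, moreover,*

$$\|g\nu_k\|+\|\sqrt g\,u_k\|\le C\|z_k\|,\qquad \|y_k+k^{-1}\sqrt{\lambda-k^2}\,z_k\|=o(\|z_k\|).$$

*Proof.* (i) We have $\ddot Q=-AQ$ with $A=k^2(k^2+S)/4$ and $\dot A\le0$. Put $\tilde\gamma^2=\gamma_k^2+\tau_Q^{-2}$, which is nondecreasing. The quantity

$$E=|\dot Q|^2+Q^\dagger(A+2\tilde\gamma^2)Q\ \ge\ |\dot Q|^2+\tilde\gamma^2|Q|^2$$

obeys $\dot E\le(2\tilde\gamma+4\dot{\tilde\gamma}/\tilde\gamma)E$. This bounds $Q$, and integrating the equation for $\Pi$ costs only a power of $\tau_Q$.

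(ii) Fix a small $\iota>0$ and define $t_0$ by $\epsilon(t_0)=(1+\iota)k^2$, so that $G_k(t_0)\le C\iota\Lambda$. The propagator is real symplectic, so its inverse has the same norm. By (i), the eigenvalues of the covariance at $t_0$ lie between $(\eta^2/L)e^{\pm(C\iota\Lambda+o(\Lambda))}$.

For $t\ge t_0$ use KZ units, in which $\dot\lambda=O(1/\Lambda)$. The upper eigenvalue of $S$ is $S_+=4g+O(1)$. The eigenvectors lie within $O(1/g)$ of the axes and turn at the rate $O(1/(g\Lambda))$. With primes denoting components in this basis, set

$$d_\pm=Q_2'\pm\frac{k\,\Pi_2'}{\sqrt{\tilde\lambda-k^2}},\qquad d_a=\Big(\frac{\sqrt{k^2+S_+}}k\,Q_1',\ \Pi_1'\Big).$$

For frozen coefficients, $d_a$ only rotates. Therefore, with constants depending on $\iota$,

$$\dot d_\pm=\pm\gamma_kd_\pm+O(\Lambda^{-1})|d|,\qquad \frac{d|d_a|}{dt}\le O(g^{-1/2}\Lambda^{-1})|d|. \tag{10}$$

The cone $|d_+|\ge|(d_-,d_a)|$ is forward invariant, and vectors in it grow at the rate $\gamma_k+O(1/\Lambda)$. Together with the covariance bound, this gives

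$$\|d(t)\|\ge\eta L^{-1/2}e^{G_k(t)-C\iota\Lambda-o(\Lambda)}.$$

The differential inequalities implied by Eq. (10) also hold for root-mean-square values. While these values stay outside the cone, they grow by at most a bounded factor. For small $\iota$ they must therefore enter it at a time $t'$ below a fixed fraction of $t_*$.

By the times in (ii), $\|d_+\|$ has grown from $t'$ by a factor exponential in $\Lambda$. Equation (10) then gives $\|d_-\|=o(\|d_+\|)$ and $\|d_a\|\le Cg^{-1/2}\|d_+\|$. These are the last two claims. Letting $\iota\to0$ in the lower bound and using (i) gives the first. ∎

Since $k_*L\to\infty$, summing over modes gives $\|z\|=e^{G(t)-\Lambda+o(\Lambda)}$ near $t_*$. This proves $\hat t/t_*\to1$.

We now choose $c\to0$ so slowly that all the $o(\Lambda)$ terms, here and in the first stage of Sec. IV D, are $o(c\Lambda)$. Put

$$t_1=(1-c)t_*,\qquad a_1=e^{G(t_1)-\Lambda}.$$

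Because the maximizer in Lemma 1 is unique, we can then choose $\beta\to0$ slowly with the following property. On $[t_1,(1+c)t_*]$, the modes outside the band $\big||k|/k_*-1\big|\le\beta$ contribute at most $a_1^3$.

Let $a(t)$ be the norm of the part of $z$ inside the band. Then $a(t_1)=a_1^{1+o(1)}$ and $a(\hat t)\to\sqrt2\alpha$. On the same interval, in KZ units, Lemma 2 and $z_t=y_{xx}/2$ give for the in-band fields

$$\|y+z\cot\theta\|+\|z_t-\tfrac\alpha4z\|=o(a),\qquad \|g\nu\|+\|\sqrt g\,u\|\le Ca. \tag{11}$$

## IV. NONLINEAR DYNAMICS

### A. The breather

Consider the Landau-Lifshitz equation for a unit vector $\mathbf m$,

$$\mathbf m_t=\tfrac12\mathbf m\times(\mathbf m_{xx}+m_3\mathbf e_3). \tag{12}$$

In the coordinate $\zeta=(m_2+im_3)/(1+m_1)$, it reads

$$(1+|\zeta|^2)(2\zeta_t-i\zeta_{xx})+2i\bar\zeta\zeta_x^2+(1+\zeta^2)\,\mathrm{Im}\,\zeta=0.$$

Insert $\zeta=\cos(kx)/\Omega(t)$. The coefficients of $\cos kx$ and $\cos^3kx$ both vanish if

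$$2\dot\Omega+ik^2\Omega+\mathrm{Im}\,\Omega=0,\qquad(\mathrm{Im}\,\Omega)^2=k^2(1+|\Omega|^2).$$

These conditions hold for $k=\sin\theta$ and $\Omega=\sinh T-i\tan\theta\cosh T$, with $T=\alpha t/4$.

Thus $\mathbf m=\mathbf M(w_0e^{T+ikx})$ solves Eq. (12) for every complex $w_0$, where $\mathbf M(w)$ is defined by

$$\zeta=\frac{2\,\mathrm{Re}\,w}{|w|^2-1-i(|w|^2+1)\tan\theta}.$$

Its third component is the function $\mathcal J$ of Eq. (7). The map $\mathbf M$ is smooth with bounded derivatives, and its derivatives with respect to $\arg w$ are $O(\min(1,|w|))$. Near the origin it reproduces the growing Bogoliubov mode:

$$\mathbf M(w)=\mathbf e_1+2\alpha\,(\mathbf e_3-\cot\theta\,\mathbf e_2)\,\mathrm{Re}\,w+O(|w|^2). \tag{13}$$

### B. A stability estimate

A *reference* is a triple $(\rho,u,\mathbf m)$ consisting of a density, a velocity and a unit vector. A bar denotes evaluation at $n=\rho$ and $\mathbf s=\rho\mathbf m$, and $\delta$ denotes the deviation from that value.

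Put $f=\rho_x/(2\rho)$ and $\mathbf l=\mathbf m_{xx}/2+f\mathbf m_x$. The residuals of the reference in the hydrodynamic form of Eq. (2) are

$$\begin{aligned}R_\rho&=\rho_t+(\rho u)_x,\\ \mathbf R_m&=\mathbf m_t+u\mathbf m_x-\mathbf m\times\mathbf l-2\bar h\,\mathbf e_3\times\mathbf m,\\ R_u&=u_t+uu_x+\bar v_x+\bar h_xm_3+\rho^{-1}\big(\tfrac14\rho|\mathbf m_x|^2-\tfrac12\rho f_x\big)_x .\end{aligned}$$

Their linearization gives Eq. (8). Let

$$R=|R_u|+\sqrt g\,|R_\rho|+|\partial_xR_\rho|+|\mathbf R_m|+|\partial_x\mathbf R_m|.$$

The reference has *size* $b$ if the following hold pointwise:

- $\frac12\le\rho\le2$ and $R\le\sqrt g\,b$;
- $\rho-1$, $u$ and the first four $x$-derivatives of $\rho$, $u$ and $\mathbf m$ are bounded by $b$.

Define

$$P=\tfrac12(1+\mathbf m\cdot\boldsymbol\sigma),\quad Z=iu+f+P_x,\quad Y=\psi_x-Z\psi,\quad p=|(1-P)\psi|^2 .$$

Then $p=(n-\mathbf m\cdot\mathbf s)/2$ and $|\delta\mathbf s|^2=\delta n^2+4\rho p$. Our modulated energy is

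$$F=\big\langle\tfrac12|Y|^2+U+\mu p\big\rangle,\qquad U=\tfrac g2\delta n^2-\tfrac\lambda8\delta q^2,\qquad\mu=27\lambda_++\tau_Q^{-2}.$$

**Lemma 3.** *Let $g\ge\max(1,\mu)$, $|\lambda|\le2$ and $\dot\lambda\ge0$. For any smooth solution of Eq. (2) and any reference of size $b\le b_{\max}$,*

$$\frac{d\sqrt F}{dt}\le\Gamma\sqrt F+C\mu^{-1/2}\langle R^2\rangle^{1/2}, \tag{14}$$

$$\Gamma=0.27\lambda_++\frac{\dot\mu}\mu+C\Big(\frac b\mu+\lambda_+\sqrt{\frac\mu g}+\frac1{\tau_Q}\Big).$$

*The constant $C$ depends only on $b_{\max}$.*

No pointwise bound on $\psi$ is needed, which is why $L$ may be arbitrarily large. The leading rate $0.27\lambda$ is less than twice the rate $\alpha\lambda/4$ in Eq. (9), which is why quadratic residuals will be harmless.

*Proof.* Since $\delta q^2\le4\delta n^2+8\rho p$, we have

$$F\ge\big\langle\tfrac12|Y|^2+\tfrac g4\delta n^2+\tfrac{25}{27}\mu p+\tfrac18(-\lambda)_+\delta q^2\big\rangle. \tag{15}$$

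For any matrix potential $V$, differentiation gives

$$iY_t=-\tfrac12Y_{xx}+VY-Z_xY+B[V]\psi, \tag{16}$$

$$B[V]=V_x+[V,Z]-iZ_t-\tfrac12Z_{xx}-Z_xZ .$$

We first bound $\bar B=B[\bar V]$. Locally there is a spinor $\Phi$ with $|\Phi|^2=\rho$, $P\Phi=\Phi$ and $\Phi_x=Z\Phi$. Its balance laws for mass, spin and momentum show that it solves Eq. (2) with the potential $\bar V+\mathcal R$, where

$$\mathcal R=R_0+\frac{iR_\rho}{2\rho}+\frac i2\mathbf R_m\cdot\boldsymbol\sigma,\qquad \partial_xR_0=-R_u-\tfrac12\mathbf m\cdot(\mathbf m_x\times\mathbf R_m),$$

and $R_0$ is real. For $\Phi$ we have $Y=0$, so Eq. (16) gives $\bar B\Phi=-(\mathcal R_x+[\mathcal R,Z])\Phi=O(R)$.

The traceless part of $\bar B$ contains no factor $g$. After expressing $\mathbf m_{xt}$ through $\mathbf R_m$, it is $O(b+R)$. The bound on $\bar B\Phi$ then shows that the scalar part is also $O(b+R)$. Hence

$$|\bar B\psi|\le CR|\psi|+Cb\sqrt p. \tag{17}$$

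The currents $j=\mathrm{Im}\,\psi^\dagger\psi_x$ and $\mathbf j=\mathrm{Im}\,\psi^\dagger\boldsymbol\sigma\psi_x$ obey $n_t=-j_x$ and $\mathbf s_t=-\mathbf j_x+2h\,\mathbf e_3\times\mathbf s$. Their reference values are $\rho u$ and $\rho u\mathbf m+\frac12\rho\,\mathbf m_x\times\mathbf m$. Substituting $\psi_x=Y+Z\psi$ gives

$$\begin{aligned}\delta j&=\mathrm{Im}\,\psi^\dagger Y+u\,\delta n,\\ \delta\mathbf j&=\mathrm{Im}\,\psi^\dagger\boldsymbol\sigma Y+u\,\delta\mathbf s+\tfrac12\mathbf m_x\times\delta\mathbf s,\\ \delta\mathbf s_x&=2\,\mathrm{Re}\,\psi^\dagger\boldsymbol\sigma Y+2f\,\delta\mathbf s+\delta n\,\mathbf m_x .\end{aligned} \tag{18}$$

Now use $B[V]-\bar B=\delta V_x+i\,\delta h\,(\mathbf e_3\times\mathbf m_x)\cdot\boldsymbol\sigma$ and

$$U_t=\delta v\,\delta n_t+\delta h\,\partial_t\delta s_3-\tfrac18\dot\lambda\,\delta q^2.$$

The term $\mathrm{Im}\,Y^\dagger\delta V_x\psi$ from the kinetic part cancels against $\mathrm{Im}\,\psi^\dagger\delta V_xY$ from $U$. By Eq. (18), the remaining terms with derivatives of $\delta n$ or $\delta\mathbf s$ combine into

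$$uU_x+\tfrac12(\delta h\,\delta\mathbf s)_x\cdot(\mathbf e_3\times\mathbf m_x).$$

Integrating by parts, we obtain

$$\begin{aligned}\frac d{dt}\big\langle\tfrac12|Y|^2+U\big\rangle=\Big\langle&-u_x(|Y|^2+U)+\mathrm{Im}\,Y^\dagger\bar B\psi-\delta h\,\delta\mathbf s\cdot(\mathbf e_3\times\mathbf l)\\&-\delta v\,R_\rho-\delta h\,(m_3R_\rho+\rho R_{m,3})-\tfrac18\dot\lambda\,\delta q^2\Big\rangle .\end{aligned} \tag{19}$$

For $p$, we use $(\mathbf m\cdot\boldsymbol\sigma)(\mathbf m_x\cdot\boldsymbol\sigma)=i(\mathbf m\times\mathbf m_x)\cdot\boldsymbol\sigma$ and the last line of Eq. (18) to get

$$\big\langle\mathrm{Im}\,\psi^\dagger(\mathbf m_x\cdot\boldsymbol\sigma)Y\big\rangle=\big\langle-\mathbf s\cdot(\mathbf m\times\mathbf l)+2\,\mathrm{Im}\,\psi^\dagger(1-P)(\mathbf m_x\cdot\boldsymbol\sigma)Y\big\rangle .$$

The first term on the right cancels the corresponding term of $\mathbf m_t\cdot\mathbf s$. This leaves

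$$\frac{d\langle p\rangle}{dt}=\Big\langle\delta h\,(\mathbf e_3\times\mathbf m)\cdot\delta\mathbf s-\tfrac12\mathbf R_m\cdot\delta\mathbf s-\mathrm{Im}\,\psi^\dagger(1-P)(\mathbf m_x\cdot\boldsymbol\sigma)Y\Big\rangle. \tag{20}$$

Consider the first term of Eq. (20). Because $\mathbf e_3\times\mathbf m$ is orthogonal to $\mathbf e_3$,

$$|\delta s_3\,(\mathbf e_3\times\mathbf m)\cdot\delta\mathbf s|\le\tfrac12|\delta\mathbf s|^2=2\rho p+\tfrac12\delta n^2 .$$

For $\lambda>0$, Eq. (15) shows that this term contributes at most $\lambda(0.54+Cb+C\sqrt{\mu/g})F$ to $\dot F$. For $\lambda<0$, the last term of Eq. (15) bounds its contribution by $C\sqrt\mu\,F=CF/\tau_Q$.

In Eq. (17), use $|\psi|\le C(1+|\delta n|)$ and $R|\delta n|\le b\sqrt g\,|\delta n|$. The $\dot\lambda$ term in Eq. (19) is nonpositive, and $\dot\mu\langle p\rangle\le2\dot\mu F/\mu$. By Eq. (15) and the Cauchy-Schwarz inequality, every other term is at most $CbF/\mu+C(\langle R^2\rangle F/\mu)^{1/2}$. ∎

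We will need to change references. Put $D=\langle|Y|^2+g\,\delta n^2+|\delta\mathbf s|^2\rangle$. It is comparable to $F$ when $\mu$ is of order one, and comparable up to powers of $\tau_Q$ otherwise. Since $|\psi|\le C(1+|\delta n|)$, two references of bounded size satisfy

$$\sqrt{D'}\le C\sqrt D+C\big\langle|\Delta(\sqrt g\rho,\rho_x,u,\mathbf m,\mathbf m_x)|^2\big\rangle^{1/2}, \tag{21}$$

where $\Delta$ denotes their difference.

### C. Cutting off rare large fluctuations

In a long ring the Gaussian field is large somewhere, so it must be cut off before it can serve as a reference. Let $\mathbf X=(\sqrt g\,\nu,u,y,z)$ be a centered, homogeneous Gaussian solution of Eq. (8) with wave numbers $|k|\le2$. With $K(x)=1/(1+x^2)$, define

$$\omega=K*|\mathbf X|^2,\qquad\tilde\omega=K*\big(|\mathbf X|^2+|\mathbf X_t|^2+g^2\nu^2+gu^2\big).$$

Let $\Theta$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and put $\chi=\Theta(\omega/b^2)$. The *cut-off linear reference* has density $1+\chi\nu$, velocity $\chi u$, and $(m_2,m_3)=\chi(y,z)$ with $m_1>0$.

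**Lemma 4.** *For small $b$, this reference has size $O(b)$, and*

$$\|R\|+\|(1-\chi)\mathbf X\|+\|\partial_x[(1-\chi)\mathbf X]\|\le C\,\mathbb E\tilde\omega/b .$$

*Proof.* A band-limited field equals its convolution with a fixed Schwartz function, so $|\partial_x^j\mathbf X|^2\le C_j\omega$. The properties of $K$ give $|\partial_x^j\omega|\le C_j\omega$ and $|\partial_x^j\omega_t|\le C_j\sqrt{\omega\tilde\omega}$. Equation (8) and $K*K\le CK$ give $\tilde\omega\le Cg\omega$. In particular, $\chi\mathbf X$ and its $x$-derivatives are $O(b)$.

The nonlinear terms in $R$ are $O(\min(\omega,b^2))$. They carry no extra factor of $g$, because the pressure force $g\rho_x$ is linear and the factor $\sqrt g$ in $R$ is absorbed in $\sqrt g\,\nu$.

The linear terms vanish unless a derivative falls on $\chi$. They are therefore supported on $b^2\le\omega\le2b^2$, where they are $O(\sqrt{\tilde\omega})$. Hence $R\le C\sqrt g\,b$ and $R\le C\tilde\omega/b$.

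The second bound also holds for $(1-\chi)\mathbf X$ and its derivative. Finally, Gaussianity gives $\mathbb E\tilde\omega^2\le C(\mathbb E\tilde\omega)^2$. ∎

### D. Proof of the theorem

We integrate Eq. (14) for each realization and then take root-mean-square values. Lemma 1 guarantees that

$$\varsigma:=1.12/\alpha<2 .$$

*First stage: from $-\tau_Q$ to $t_1$.* Use the original units and the cut-off linear reference built from all modes, with $b=\tau_Q^{-3}$.

At $t=-\tau_Q$, the parts of $Y$, $\delta n$ and $\delta\mathbf s$ that are linear in $\xi_j$ vanish, apart from the cutoff. Thus $\|\sqrt F\|\le\eta^2e^{o(\Lambda)}$. Lemmas 2(i) and 4 give $\|R(t)\|\le e^{2G(t)-2\Lambda+o(\Lambda)}$. By Eq. (9),

$$\int_{t'}^t\Gamma\le\varsigma\,[G(t)-G(t')]+o(\Lambda).$$

Since $\varsigma<2$, we conclude that $\|\sqrt F\|\le a_1^{2-o(1)}$ up to time $t_1$.

*Second stage: from $t_1$ to $\hat t+T_0/\gamma_*$.* Here $T_0$ is large, negative and fixed. Pass to KZ units, in which $\lambda\to1$ and $g\to\infty$. Use the cut-off linear reference built from the modes in the band. Take a fixed $b=b_0$ so small that $\Gamma\le0.28$.

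By Eq. (21), the bound $a_1^{2-o(1)}$ at $t_1$ still holds after this change. Equation (11) and Lemma 4 give $\|R\|\le Ca^2$ and $\dot a/a=\alpha/4+o(1)$. Since $0.28=\varsigma\alpha/4<\alpha/2$, at the end of this stage

$$\|\sqrt F\|\le a_1^{2-\varsigma-o(1)}+Ce^{2T_0}+o(1)=Ce^{2T_0}+o(1), \tag{22}$$

with $C$ independent of $T_0$.

*Third stage: from $T_0$ to $T$.* Write the in-band part of $W_0$ as $e^{ikx}A(x)$, with $k=\sin\theta$. The envelope $A$ has wave numbers at most $\beta$. Put $N=|T_0|$ and

$$\chi(x)=\Theta\Big(N^{-2}\!\int\beta K\big(\beta(x-x')\big)|A(x')|^2dx'\Big).$$

As in Lemma 4, $|\partial_x^j(\chi A)|\le C_jN\beta^j$. Jensen's inequality and the Gaussian law of $A$ show that $\chi\ne1$ with probability at most $Ce^{-N^2/C}$. Take the reference

$$\mathbf m=\mathbf M(e^{T+ikx}\chi A),\qquad u=0,\qquad \rho=1-\frac{2m_3-m_3^2+2|\mathbf m_x|^2}{8g}.$$

Locally, $\mathbf m$ is an exact solution of Eq. (12) with a slowly varying constant $w_0$. The choice of $\rho$ cancels the order-one terms of $R_u$. For fixed $T_0$ and bounded $T$, we therefore have

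$$R=O(\beta+|\lambda-1|+g^{-1/2})\to0$$

uniformly. Once $\beta$ is small, this reference has size $C\min(1,Ne^T)$, with $C$ independent of $T_0$.

At $T_0$, Eqs. (11) and (13) and Lemma 4 show that it differs from the previous reference by at most $Ce^{2T_0}+o(1)$, in the sense of Eq. (21). So Eq. (22) remains valid for it.

We have $\Gamma\le0.28$ as long as $Ne^T$ is below a fixed constant. The remaining interval has length at most $\ln N+C_T$, and on it $\Gamma\le C$. Equation (14) gives

$$\limsup\|\sqrt D\|\le C_T\,|T_0|^C\,e^{(2-\varsigma)T_0}. \tag{23}$$

The right-hand side tends to zero as $T_0\to-\infty$, and so does the probability that $\chi\ne1$. Since $|J-m_3|\le C|\delta\mathbf s|$, the theorem follows. ∎

The first two stages also show that $\|J\|\le Ce^{T_0}+o(1)$ at all times before $\hat t+T_0/\gamma_*$.

### E. Scaling laws

**Polarization fluctuation.** Since $\langle s_3\rangle=O(\eta)$ is conserved, the fluctuation $\Delta J$ of Ref. [6] has the same mean-square limit as $\|J\|$. With $H=\cosh T$, Eq. (7) can be written as

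$$\mathcal J=\sin\theta\,\partial_\varphi\ln\frac{H+\cos\theta\sin\varphi}{H-\cos\theta\sin\varphi}=4\sin\theta\sum_{l\ge0}(-1)^l\varrho^{2l+1}\cos(2l+1)\varphi,$$

where $\varrho=\cos\theta/(H+\sqrt{H^2-\cos^2\theta})$.

The phase of $W_0$ is uniform and independent of $|W_0|^2$, which has a unit exponential distribution. Parseval's identity therefore gives

$$\|J\|^2\to\mathcal V(T)=\frac{\alpha^2}2\int_0^\infty\frac{e^{-v}\,dv}{H_v\sqrt{H_v^2-\cos^2\theta}},\qquad H_v=\cosh\big(T+\tfrac12\ln v\big). \tag{24}$$

For $T\to-\infty$ this reduces to the Bogoliubov result $2\alpha^2e^{2T}$. For $T\to+\infty$ it decays as $4\alpha^2Te^{-2T}$, so the first domains dissolve.

Before that, they become completely polarized. At the local peak time $T=-\ln|W_0|$, Eq. (7) gives $\mathcal J=\pm1$ where $\cos\varphi=\pm\tan\theta$. Such points exist because $\theta<\pi/4$.

**Delay.** Any fixed threshold between 0 and $\max\sqrt{\mathcal V}$ is first reached by $\|J\|$ at a time $\hat t+O(1/\gamma_*)$. Since $\gamma_*t_*=(r+1)\Lambda\to\infty$, the phase transition delay is

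$$b_d=|g_{22}-g_{22}^c|=\epsilon_*\,[1+o(1)], \tag{25}$$

for every such threshold.

**Domain number.** Let $N_d$ count the passages of $s_3=|\psi_1|^2-|\psi_2|^2$ between the levels $-\delta_J$ and $\delta_J$ around the ring. Take $0<\delta_J<\alpha/\sqrt2$, which covers all $\delta_J\le0.4$, and define $T_J>0$ by $\cosh T_J=\alpha/\delta_J$. Then

$$\frac{\mathbb EN_d}L=\frac{k_*}\pi\Big[\exp\big(-e^{-2(T+T_J)}\big)-\exp\big(-e^{-2(T-T_J)}\big)+o(1)\Big]. \tag{26}$$

To prove this, note that for $\cosh T\ge\sqrt2$ the maximum of Eq. (7) over $\varphi$ is $\alpha/\cosh T$, attained at $\varphi=0$. The local pattern thus has two passages per period if $|T+\ln|W_0||<T_J$, and none otherwise. The bracket in Eq. (26) is the probability of this event.

It remains to transfer the count from the reference to $\psi$. By Eqs. (18) and (23), $\mathbb E\langle|\delta s_3|+|\partial_x\delta s_3|\rangle$ is arbitrarily small in KZ units. Divide the ring into cells of length between $\ell$ and $2\ell$.

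- On all but a vanishing fraction of the cells, $\sup|\delta s_3|$ is below any fixed tolerance. There the count is bracketed by the counts of the reference at slightly shifted thresholds.
- The other cells contain at most $\int|\partial_xs_3|\,dx/(2\delta_J)$ passages. This is negligible because $\partial_x(\rho m_3)$ is bounded.
- At most one passage straddles each cell boundary.

Letting the tolerance tend to zero and $\ell\to\infty$ proves Eq. (26).

For small $\delta_J$ the bracket tends to one, and the domain density tends to

$$\frac{k_*}\pi=\frac{\sin\theta}\pi\left[\frac{4(r+1)\ln(1/\eta)}{\tau_Q\sin2\theta}\right]^{\frac r{2(r+1)}}.$$

For a linear quench, $\theta=\pi/6$ and $k_*=(\Lambda/\sqrt3\,\tau_Q)^{1/4}$.

**Correlation function.** For fixed $k_*x$, the narrow band gives $W_0(x'+x)=e^{ik_*x}W_0(x')+o(1)$ in mean square. Therefore

$$\mathbb E\langle J(\cdot)J(\cdot+x)\rangle\to8\sin^2\theta\sum_{l\ge0}\cos\big[(2l+1)k_*x\big]\int_0^\infty e^{-v}\varrho_v^{\,4l+2}\,dv, \tag{27}$$

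where $\varrho_v$ is $\varrho$ evaluated at $H=H_v$. The correlation function oscillates, as observed in Ref. [6]. Its higher harmonics are absent from Bogoliubov theory.

**Later times.** The domains cannot dissolve completely. In the original units, the mean energy

$$\mathcal E=\tfrac12\|\psi_x\|^2+\tfrac12\|n-1\|^2-\tfrac18\epsilon\|q\|^2$$

starts at $O(\eta^2)$ and obeys $\dot{\mathcal E}=-\dot\epsilon\|q\|^2/8$. Here $q=1-2|\psi_2|^2$.

For $t>0$ we have $\|q\|^2\ge-8\mathcal E/\epsilon$, and this same inequality shows that $-8\mathcal E/\epsilon$ is nondecreasing. During the first nonlinear stage, $\|q\|^2\to\mathcal V$ and $\dot\epsilon/(\epsilon\gamma_*)=[r+o(1)]/[(r+1)\Lambda]$. Hence, for each fixed $T$ and all $t$ from $\hat t+T/\gamma_*$ to $\tau_Q$,

$$\Lambda\,\|q(t)\|^2\ge\frac r{r+1}\int_{-\infty}^T\mathcal V(T')\,dT'-o(1). \tag{28}$$

As $T\to\infty$, the integral tends to $\alpha^2\,\mathrm{arsinh}(\cot\theta)/\cos\theta$. A modulation of root-mean-square size at least of order $\Lambda^{-1/2}$ therefore survives to the end of the quench.

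## V. SUMMARY AND DISCUSSIONS

We have derived the first nonlinear stage of a power-law quench through the miscible-immiscible transition from the full Gross-Pitaevskii equations. Equations (25) and (26) establish the exponents of Ref. [6] for domains of finite contrast, with $\tau_Q$ replaced by $\tau_Q/\ln(1/\eta)$ and with exact prefactors. This logarithm originates in the linear stage, as in Ref. [7].

Equations (6), (24), (26) and (27) go beyond any linear theory. They determine the scaling functions through saturation and show that their shapes depend on $r$ through the single angle $\theta$. They also show that, for weak noise, the pattern selected at the Kibble-Zurek time does not freeze.

The theorem has three limitations.

1. The noise must be very weak. Since the theorem holds along every sequence satisfying Eq. (5), noise of size $\eta=\tau_Q^{-\mathsf p}$ gives any prescribed accuracy at large $\tau_Q$ once $\mathsf p$ is large enough. We give no convergence rate, and noise of fixed strength is not covered.
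2. After the first domains dissolve, we prove only the bound (28). The number of domains at the end of the quench, which is the number counted in Ref. [6], is not determined here.
3. The treatment is one-dimensional and at the mean-field level.

Finding whether later generations of domains keep the wave number $k_*$ is the natural next problem.
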